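\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\uu}{u^{(3)}_{\omega^{\omega^{\omega}}}}

\begin{document}

\title{The level-4 Kechris-Martin theorem without descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhu's level-4 Kechris-Martin theorem: under $\bD^1_4$-determinacy, every nonempty $\Pi^1_5(x)$ subset of $\uu$ has an element with a $\Delta^1_5(x)$ code. The proof uses neither Jackson's descriptions nor the EM blueprint of $0^{3\#}$.
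\end{abstract}

\section{Introduction}

Kechris and Martin \cite{KM} show that every nonempty $\Pi^1_3$ subset of $u_\omega$ has an element with a $\Delta^1_3$ sharp code; other proofs are in \cite{J2,N}. Atmai \cite{Atm} treats the higher levels by Jackson's theory of descriptions \cite{J1}. Zhu \cite{III} proves the version for $\Pi^1_5$ under $\bD^1_4$-determinacy. His route is a generalized description analysis, then an EM blueprint for $0^{3\#}$, then a computation of the level-3 uniform indiscernibles.

We prove Zhu's theorem, with the same hypothesis and the same codes, without these three steps (Theorem~\ref{thm:KM}). From \cite{III} we take only the definition of the codes. The results we quote belong to the background that \cite{III} inherits from \cite{I,II} and the classical literature. We do not reprove the blueprint characterization, or the results on the tree $T_4$ defined from it.

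\section{A guide to the proof}

Put $\delta=\boldsymbol{\delta}^1_3$. The ordinals in question are equivalence classes $[F]$ of functions $F:\delta^k\to\delta$ modulo measures generated by clubs. Suppose a $\Pi^1_5$ set $P$ of reals has no $\Delta^1_5$ member. Call $x$ \emph{low} if $P$ has no $\Delta^1_5(x)$ member either. We show that every $[F]$ has a low code, so that $P$ cannot contain all its codes. In \cite{KM,III} codes of this kind are a by-product of the theorem. Making them the goal lets us add parameters one at a time. Two games show that a low real can be enlarged, remaining low, so as to define
\begin{itemize}
\item any given ordinal below $\delta$, or
\item a Martin tree whose rank function dominates a given function on a club.
\end{itemize}

The rest is an induction on $[F]$. Let $G\le F$ be the largest function that falls into each club almost everywhere. If $G=F$, the partition property of $\delta$ defines $F$ from ordinals. If $G<F$, then $F$ is the rank of a node in a Martin tree cut off at $\Lambda(G+1)$. Here $\Lambda(\eta)=\sup_Q j^Q(\eta)$, and the $j^Q$ are ultrapower maps by measures on $u_\omega^{<\omega}$.

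The obstacle, which has no counterpart on $\omega_1$, is that the entries of this node need not be smaller than $F$. For example, take the $\omega_1$-cofinal measure and $F(\gamma)=j^Q(\gamma)>\gamma$. Then $G(\gamma)=\gamma$ and $F<\Lambda(G+1)$. Descriptions serve to catalogue such functions.

We make no catalogue. By Lemma~\ref{lem:stable}, there is a finite composition $j$ of the maps $j^Q$ such that almost every value of $F$ is closed under $j(\Lambda)$. We run the dichotomy above with the $j$-images of the clubs and of the Martin trees. The entries of the node are then smaller than $F$, and the induction goes through.

\section{Backgrounds}

We work in $\mathrm{ZF}+\mathrm{DC}+\bD^1_4$-determinacy throughout. Recall three facts.
\begin{itemize}
\item All $\bS^1_4$ games are determined (Martin; see \cite{KS}).
\item If a player wins a game whose payoff for that player is $\Sigma^1_4(x)$, then there is a $\Delta^1_5(x)$ winning strategy (third periodicity, \cite[6E]{Mos}).
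\item $\Pi^1_5$ is closed under $\exists y\in\Delta^1_5(x)$ \cite[4D.3]{Mos}.
\end{itemize}
Every real $w$ is also read as a map $z\mapsto w(z)$ on $\R=\omega^\omega$ in which $w(z)\res n$ depends only on $z\res n$. Strategies are such maps.

\subsection{Admissible sets over $T_2$}

Let $T_2$ be the Martin-Solovay tree that projects to the set of sharps \cite[Section 2]{I}. Let $\A_x=L_{\kappa_3^x}[T_2,x]$ be the least admissible set containing $T_2$ and $x$. Put
\[
\HH=\bigcup_{x\in\R}\A_x=\bigcup_{x\in\R}L_\delta[T_2,x].
\]
The next theorem is collected from \cite[Section 2]{II}. Subsets of $u_\omega$ are classified by their sharp codes.

\begin{theorem}\label{thm:adm}
\begin{enumerate}
\item (Becker-Kechris-Martin \cite{BK,KM}) A set $A\subseteq u_\omega\times\R$ is $\Pi^1_3$ iff there is a $\Sigma_1$ formula $\varphi$ with $(\xi,x)\in A\leftrightarrow\A_x\models\varphi(T_2,\xi,x)$. In particular, $\Pi^1_3$ is closed under quantifiers over $u_\omega$.
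\item (Kunen; see \cite{Sol}) There is a $\Delta^1_3$ set $K\subseteq\R\times u_\omega$ whose sections $K_v$ are exactly the subsets of $u_\omega$ in $\HH$.
\item If $\le^*$ is a $\Delta^1_3(x)$ prewellordering and $A\subseteq\R$ is $\Sigma^1_3(x)$, then the set of $\le^*$-ranks of members of $A$ is an element of $\A_{M_1^\#(x)}$, $\Sigma_1$-definable there from $T_2$ and $M_1^\#(x)$. The definition is uniform in $x$ and the indices.
\item (Kunen-Martin) Every $\bS^1_3$ wellfounded relation has rank less than $\delta$.
\end{enumerate}
\end{theorem}

As in any least admissible set, each element of $\A_x$ has size at most $u_\omega$ there, and is $\Sigma_1$-definable from $T_2$, $x$ and an ordinal below $u_\omega$. By part 1, that ordinal is $\Sigma_1$-definable from a sharp code. So every $a\in\HH$ is $t(T_2,c)$ for a real $c$ and a $\Sigma_1$ Skolem term $t$ that converges in $\A_c$. We call $(t,c)$ a \emph{name} of $a$. By joining names we see that $\HH$ is closed under countable sequences.

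A relation on $\HH$ is $\Sigma(x)$ if it is $\Sigma_1$ over $\HH$ in $T_2$ and $x$. By part 1, this is the same as being $\Sigma^1_4(x)$ in the names. We write $\Sigma$ for $\Sigma(0)$ and $\bS$ for $\bigcup_x\Sigma(x)$. A partial function is $\Sigma(x)$ if its graph is. The map $x\mapsto M_1^\#(x)$ is $\Sigma^1_4$ \cite{St2}, so the set of ranks in part 3 is a $\Sigma$ function of $x$ and the indices. Lexicographic products extend part 3 to relations.

A function is \emph{local} if one $\Sigma_1$ formula in $T_2$ computes it inside every $\A_c$ that contains its arguments. A relation is local if its characteristic function is. If $\varphi$ is local, then $\forall q\in\R\ \varphi(q,a)$ is $\Pi^1_3$ in the names of $a$, and hence is $\Sigma$.

For a relation $S$, let $\rk S$ be the supremum of the ranks of its points, or $\infty$ if $S$ is illfounded. Trees are ordered by reverse inclusion. The relation $\rk S\le\beta$ is local. Both $\rk S<\infty$ and $\rk S=\infty$ are $\Sigma$.

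\begin{lemma}\label{lem:bounded}
Suppose $S$ is a local function, $Y\in\HH$, and $S(q,a)$ is a wellfounded relation for all $q\in\R$ and $a\in Y$. Then the ranks of these relations are bounded below $\delta$.
\end{lemma}
\begin{proof}
Let $(t,c)$ name $Y$. The disjoint union of the $S(q,a)$ for $a\in Y$ has a copy on a subset of $u_\omega$ that is a $\Sigma_1$-definable element of $\A_{c\oplus q}$, uniformly in $q$. The disjoint union of these copies over all $q$ is a wellfounded relation, $\bD^1_3$ in the sharp codes. Apply Theorem~\ref{thm:adm}(4).
\end{proof}

\subsection{The measures $\mu^Q$}

Put $\LL=\bigcup_x L[x]$. The ordinals below $u_{n+1}$ are the classes $[g]$, modulo clubs, of the functions $g:[\omega_1]^n\to\omega_1$ in $\LL$. A \emph{shift} is a map on $u_\omega$ of the form
\[
\tau^{L[x]}(x,u_1,\dots,u_n)\mapsto\tau^{L[x]}(x,u_{\rho(1)},\dots,u_{\rho(n)}),
\]
where $\rho$ is increasing. \emph{Normal} means strictly increasing and continuous. A normal $e:\omega_1\to\omega_1$ in $\LL$ extends to $u_\omega$ by $\hat e([g])=[e\circ g]$. The map $\hat e$ is increasing, commutes with shifts, and fixes each $u_n$.

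Suppose $\xi=[g]$ is an uncountable limit ordinal. On a club, $g$ depends on some list of $m$ of its coordinates, and is strictly increasing in the lexicographic order of that list. Keep the first $i$ coordinates of the list and take the supremum over the others. This gives a function of $i$ variables, representing an ordinal $\gamma_i$. The \emph{approximation sequence} of $\xi$ is $(\gamma_0,\dots,\gamma_m)$. Here $\gamma_0=\omega_1$, and $\xi$ is a shift of $\gamma_m$. The \emph{tower} of $\xi$ is a finite record of the relative order of these coordinates and of the uniform cofinality of $g$. We call $\xi$ \emph{discontinuous} if, on a club, each value of $g$ exceeds the supremum of the smaller ones. In that case each $\gamma_i$ with $i>0$ is discontinuous, and its approximation sequence and tower are the corresponding initial segments of those of $\xi$.

A finite \emph{level $\le2$ tree} $Q$ has two parts. The first is a finite Brouwer-Kleene order. The second is a finite rooted tree, labelled coherently by towers of discontinuous ordinals, in which each set of siblings carries a Brouwer-Kleene order. There are countably many $Q$. Each determines a tuple $\vec\theta^Q$ of ordinals below $u_\omega$, indexed by its nodes. For a club $E\subseteq\omega_1$ in $\LL$,
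\[
[E]^{Q\uparrow}=\{\hat e(\vec\theta^Q): e\in\LL\text{ is a normal function }\omega_1\to E\}.
\]
The members of $[\omega_1]^{Q\uparrow}$ are said to \emph{respect} $Q$. The following is from \cite{II}. Part 1 is a form of Martin's strong partition property of $\omega_1$.

\begin{theorem}\label{thm:Q}
\begin{enumerate}
\item The sets $[E]^{Q\uparrow}$ generate a countably complete ultrafilter $\mu^Q$ on the subsets of $[\omega_1]^{Q\uparrow}$ in $\HH$.
\item A tuple respects $Q$ iff the following hold. Its entries on the first part are countable limit ordinals in increasing order. The root has entry $\omega_1$. At any other node of the second part, the tower of the entry is the label of the node, and its approximation sequence is the sequence of entries from the root to that node. Entries at siblings are in increasing order.
\item ``$\vec\beta$ respects $Q$'' is $\Delta^1_3$. Such a tuple lies in $[E]^{Q\uparrow}$ iff each entry is represented by a function into the limit points of $E$.
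\end{enumerate}
\end{theorem}

Let $j^Q$ be the ultrapower map of $\HH$ by $\mu^Q$, formed with functions in $\HH$. For $Q\subseteq Q'$, restriction of tuples induces a factor map $j^{Q,Q'}$ between the two ultrapowers. If $Q$ has only the root, then $j^{Q,Q'}=j^{Q'}$.

\subsection{The models $M(x)$}

Let $T_3$ be the tree of the Moschovakis scale on a universal $\Pi^1_3$ set. Put $M(x)=L_\delta[T_3,x]$. This is the model $M^-_{2,\infty}(x)$ of \cite{II,III}.

\begin{theorem}[Steel \cite{St1,St2}]\label{thm:steel}
$M(x)\models\mathrm{ZFC}$, and every $\Sigma(x)$ subset of $\delta^{<\omega}$ is definable over $M(x)$ from $x$.
\end{theorem}

This is the usual consequence of Steel's representation of $M(x)$ as the direct limit of the countable iterates $\mathcal N$ of $M_2^\#(x)$, cut at the least cardinal strong up to the least Woodin (see \cite[Section 2.4]{II}). The image of $s\in\mathcal N$ in the limit is a $\Sigma$ function of a code for $s$ and a cutpoint initial segment $\mathcal N|\eta$. Since $\mathcal N^{\mathrm{Coll}(\omega,\eta)}$ is $\Sigma^1_4$-correct, one formula says in every $\mathcal N$ that this image lies in a given $\Sigma(x)$ set. The same formula defines the set in the limit.

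\section{The level $\le2$ analysis}

\subsection{Ultrapowers and their fixed points}

The first half of the next proof is the standard complexity computation for $\mu^Q$; compare \cite{Sol} and \cite[Section 4]{III}.

\begin{lemma}\label{lem:jQ}
Each $j^Q$ is a $\Delta_0$-elementary map from $\HH$ to $\HH$. The functions $(Q,a)\mapsto j^Q(a)$ and $(Q,Q',\beta)\mapsto j^{Q,Q'}\res\beta$, for $\beta<\delta$, take values in $\HH$ and are $\Sigma$.
\end{lemma}
\begin{proof}
Let $E_y$ be the club of countable Silver indiscernibles for $L[y]$. Every club in $\LL$ contains some $E_y$. Whether an ordinal is a limit of $y$-indiscernibles can be read off sharps, so ``$\vec\beta\in[E_y]^{Q\uparrow}$'' is $\Delta^1_3$ by Theorem~\ref{thm:Q}(3). For a $\Delta^1_3$ relation $A$, the statement $A_v\in\mu^Q$ is equivalent to $\exists y\,\forall\vec\beta\in[E_y]^{Q\uparrow}\ A(v,\vec\beta)$. It is thus $\Sigma^1_3$, and by passing to the complement it is $\Delta^1_3$.

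Code functions into $u_\omega$ by the sets $K_v$. Then the order on $j^Q(u_\omega)$, the tree $j^Q(T_2)$ and the map $j^{Q,Q'}\res j^Q(u_\omega)$ are $\Delta^1_3$ in the codes. By Theorem~\ref{thm:adm}(3), these objects lie in $\HH$ and are $\Sigma$ functions of $Q,Q'$.

Suppose $(t,c)$ names $a$. By \L o\'s, $j^Q(a)=t(j^Q(T_2),c)$, and this term converges in the least admissible set containing $j^Q(T_2)$ and $c$. So $j^Q(a)\in\HH$, and we have a $\Sigma$ definition of $j^Q$. The ultrapower is a transitive subclass of $\HH$, which gives $\Delta_0$-elementarity. Finally, if $s\in\HH$ maps $u_\omega$ onto $\beta$, then
\[
j^{Q,Q'}\bigl(j^Q(s)(\xi)\bigr)=j^{Q'}(s)\bigl(j^{Q,Q'}(\xi)\bigr)\qquad(\xi<j^Q(u_\omega)).
\]
This computes $j^{Q,Q'}$ on $j^Q(\beta)\supseteq\beta$.
\end{proof}

Let $J$ be the countable set of finite compositions of the maps $j^Q$, including the identity. A set $X\subseteq\delta^{<\omega}$ is \emph{amenable} if $X\cap\beta^{<\omega}\in\HH$ for all $\beta<\delta$. For such $X$ and $j\in J$, put $j(X)=\bigcup_{\beta<\delta} j(X\cap\beta^{<\omega})$. This set is again amenable. The operation respects composition, and it commutes with countable unions because $\HH$ is closed under countable sequences. Put
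\[
\Lambda(\eta)=\sup_Q j^Q(\eta),\qquad \Fix=\{\beta<\delta:\Lambda(\beta)=\beta\}.
\]
By Lemma~\ref{lem:jQ}, $\Lambda$ maps $\delta$ into $\delta$, and $\Fix$ is amenable.

The following lemma takes the place of the description analysis. It is akin to Kunen's observation that a wellfounded iteration of length $\omega$ moves a given ordinal only finitely often.

\begin{lemma}\label{lem:stable}
$\delta=\bigcup_{j\in J}j(\Fix)$.
\end{lemma}
\begin{proof}
Let $Y$ be the union. It is amenable, and $j^Q(Y)\subseteq Y$ for every $Q$. Suppose $\beta<\delta$ is the least ordinal outside $Y$. From $\beta\subseteq Y$ we get $j^Q(\beta)\subseteq j^Q(Y)\subseteq Y$, so $j^Q(\beta)\le\beta$, for every $Q$. Thus $\beta\in\Fix\subseteq Y$, a contradiction.
\end{proof}

\subsection{Codes for ordinals below $\delta$}

We need a Suslin representation of a set of codes in which each $\eta<\delta$ has a code with a branch below $\Lambda(\eta+1)$.

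Put $D_\lambda=\omega\times\lambda^{<\omega}$ and $D=D_{u_\omega}$. The \emph{pattern} of a finite list of elements of $D$ records their integers and lengths, and all order relations among the shifts of their ordinal entries and the shifts of $u_1$. If the entries lie below $u_{n+1}$, it is enough to know the shifts that send $u_1,\dots,u_n$ into $\{u_1,\dots,u_{2n}\}$. So patterns are coded by integers, and the pattern of a list is a $\Delta^1_3$ function of it.

A relation on $D$ is \emph{invariant} if its truth on a pair depends only on the pattern of the pair. Each real $z$ codes an invariant relation $\prec_z$, and $z\mapsto{\prec_z}$ is local. Put
\[
|z|=\rk({\prec_z}),\qquad |z|_\lambda=\rk({\prec_z}\res D_\lambda),\qquad W=\{z:|z|<\infty\}.
\]

\begin{lemma}\label{lem:codes}
\begin{enumerate}
\item $W$ is $\Pi^1_3$-complete under recursive reductions.
\item Suppose $\eta<\delta$, and $\lambda$ is the largest of $0,u_1,u_2,\dots,u_\omega$ that is at most $\eta$. Then there is $z$ with $|z|=|z|_\lambda=\eta$.
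\end{enumerate}
\end{lemma}
\begin{proof}
1. $W$ is $\Pi^1_3$ by Theorem~\ref{thm:adm}(1). The tree $T_2$ is defined by a recursive list of equalities and inequalities between shifts. Regard it as a subset of $D$; its order is then invariant. For $\varphi\in\Pi^1_2$, the statement $\exists y\,\varphi(x,y)$ holds iff there is a branch through the subtree of $T_2$ that searches for a sharp $(x\oplus y)^\#$ containing the sentence $\varphi(x,y)$. The order on this subtree is invariant, with a code recursive in $x$.

2. There are an invariant transitive wellfounded relation $\prec$ and a point $d^*$ of $\prec$-rank $\eta$. For $\eta<u_\omega$, take the order of the ordinals below $u_\omega$, identified with elements of $D$. Otherwise take one of the wellfounded trees of part 1. Their ranks are unbounded in $\delta$, for a bound would make every $\Pi^1_3$ set $\bD^1_3$.

Fix a real $c$ such that the entries of $d^*$ are definable in $L[c]$ from $c$ and the $u_n$. Let $e$ enumerate $E_c$. Then $\hat e$ enumerates the $c$-indiscernibles below $u_\omega$. Read each integer $m$ as an integer $k$ together with a finite list $\vec\tau$ of Skolem terms for ordinals, with parameters among $c,u_1,u_2,\dots$. Define $\pi:D\to D$ by
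\[
\pi(m,s)=\bigl(k,\vec\tau^{\,L[c]}(\hat e(s))\bigr),
\]
with a default value when the arities do not match. Since the indiscernibles generate $L[c]$, and those above an ordinal may be moved freely in a term for it, $\pi$ is onto. For the same reason, if $\eta<u_\omega$ then $\pi[D_\lambda]$ contains every ordinal $\le\eta$. Indeed, every $c$-indiscernible $\le\eta$ is then $\lambda$ or lies in $\hat e[\lambda]$.

Put $d\prec' d'$ iff $\pi(d)\prec\pi(d')\preceq d^*$. Both $\prec'$ and its restriction to $D_\lambda$ have rank $\eta$. A comparison between shifts of entries of $\pi(d),\pi(d'),d^*$ or of $u_1$ is a statement in $L[c]$ about the indiscernibles $\hat e(\xi)$, where $\xi$ ranges over shifts of entries of $d,d'$ and of $u_1$. It is decided by $c^\#$ from the pattern of $(d,d')$. So $\prec'$ is invariant.
\end{proof}

We apply the Martin-Solovay construction \cite{MS} to $W$. A \emph{$Q$-term} is a function $h:[\omega_1]^{Q\uparrow}\to D$ of the form
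\[
h(\vec\beta)=\bigl(m,(\iota_1(\beta_{p_1}),\dots,\iota_k(\beta_{p_k}))\bigr),
\]
where the $\iota_l$ are shifts and the $p_l$ are nodes of $Q$. There are countably many terms. Suppose $Q\subseteq Q'$, $h$ is a $Q$-term and $h'$ is a $Q'$-term. The maps $\hat e$ preserve patterns, so the pattern of $(h'(\vec\beta),h(\vec\beta\res Q))$ is the same for all $\vec\beta$ respecting $Q'$. Write $h'\prec_z h$ if $\prec_z$ holds of these pairs.

A \emph{certificate} for $z$ is a family of ordinals $\gamma_{Q,h}<\delta$, indexed by all $Q$ and all $Q$-terms $h$, such that
\[
Q\subseteq Q'\ \wedge\ h'\prec_z h\quad\to\quad\gamma_{Q',h'}<j^{Q,Q'}(\gamma_{Q,h}).
\]
This is a closed condition on $z$ and the family.

\begin{lemma}\label{lem:cert}
A real $z$ has a certificate iff $z\in W$. In that case it has one with all entries below $\Lambda(|z|+1)$.
\end{lemma}
\begin{proof}
If $z\in W$, let $\gamma_{Q,h}$ be represented modulo $\mu^Q$ by the $\prec_z$-rank of $h(\vec\beta)$. This is a certificate, and $\gamma_{Q,h}\le j^Q(|z|)$.

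Suppose $z$ has a certificate and $(d_n)$ is $\prec_z$-descending. The map that fixes each $u_m$ and sends every other $\xi$ to $\omega\cdot(\xi+1)$ is increasing and commutes with shifts. It therefore preserves patterns. After applying it, we may assume that each entry of each $d_n$ is some $u_m$, a countable limit ordinal, or discontinuous.

Let $Z_n$ consist of $\omega_1$, the countable entries of $d_0,\dots,d_n$, and the members of the approximation sequences of their discontinuous entries. Arrange the uncountable members of $Z_n$ in a tree according to their approximation sequences, and label them by their towers. By Theorem~\ref{thm:Q}(2), this presents $Z_n$ as a tuple $\vec\beta_n$ respecting a tree $Q_n$. A new node can be inserted at any position of a finite Brouwer-Kleene order, so we may arrange that $Q_n\subseteq Q_{n+1}$ and that $\vec\beta_{n+1}$ extends $\vec\beta_n$. Every entry of $d_n$ is a shift of a member of $Z_n$. Hence $d_n=h_n(\vec\beta_n)$ for a $Q_n$-term $h_n$, and $h_{n+1}\prec_z h_n$.

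Let $G_n$ represent $\gamma_{Q_n,h_n}$ modulo $\mu^{Q_n}$. There is one club $E\in\LL$ such that $G_{n+1}(\vec\beta)<G_n(\vec\beta\res Q_n)$ for all $n$ and all $\vec\beta\in[E]^{Q_{n+1}\uparrow}$. If $e$ enumerates $E$, the ordinals $G_n(\hat e(\vec\beta_n))$ decrease, a contradiction.
\end{proof}

\section{The level-3 analysis}

\subsection{The Martin tree}

For $w\in\R$ and $\eta<\delta$, let $U_w(\eta)$ be the tree of attempts to build
\begin{itemize}
\item a real $z$,
\item a certificate for $z$ with entries below $\Lambda(\eta+1)$, and
\item an infinite $\prec_{w(z)}$-descending sequence.
\end{itemize}
A node lists the first $n$ items of each object, and must not violate any requirement that these items already decide. For $\eta\ge u_\omega$ we regard the nodes as finite sequences from $\Lambda(\eta+1)$.

Put $g_w(\eta)=\rk U_w(\eta)$. The function $g_w$ is nondecreasing. We say that $w$ is \emph{total} if $g_w(\eta)<\infty$ for all $\eta<\delta$. This is a $\Pi^1_4$ condition. The trees $U_w(\xi)$ for $\xi\le\eta$ are local functions of $w$, $\xi$ and
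\[
b_\eta=\bigl(\eta,\ (j^{Q,Q'}\res\Lambda(\eta+1))_{Q\subseteq Q'}\bigr).
\]
By Lemma~\ref{lem:jQ}, the function $\lambda\mapsto(b_\eta)_{\eta<\lambda}$ is $\Sigma$.

The next lemma is a version of Martin's theorem on this tree; see \cite{J1,J2}.

\begin{lemma}\label{lem:martin}
Suppose $B\subseteq\delta^2$ is closed upwards in the second coordinate, and for each $\lambda<\delta$ there is $\beta$ with $B(\eta,\beta)$ for all $\eta<\lambda$. If $B$ or its complement is $\bS$, there is a total $w$ with $B(\eta,g_w(\eta))$ for all $\eta$. If $B$ is $\Sigma(x)$, we can take $w\in\Delta^1_5(x)$.
\end{lemma}
\begin{proof}
Consider the Solovay game in which I plays $z$, II plays $z'$, and II wins iff
\[
z\in W\ \to\ z'\in W\wedge B(|z|,|z'|).
\]
One of the two payoff sets is $\bS^1_4$. If I had a winning strategy, all its responses would lie in $W$. Their ranks would be bounded by Lemma~\ref{lem:bounded}, and II would defeat it with a single $z'$. So II has a winning strategy $w$. When $B$ is $\Sigma(x)$, third periodicity gives $w\in\Delta^1_5(x)$.

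Since $w[W]\subseteq W$, Lemma~\ref{lem:cert} shows that $w$ is total. Given $\eta$, fix $z$ with $|z|=\eta$ and a certificate for $z$ below $\Lambda(\eta+1)$. These embed the tree of finite $\prec_{w(z)}$-descending sequences into $U_w(\eta)$. Hence $g_w(\eta)\ge|w(z)|$.
\end{proof}

\begin{corollary}\label{cor:dom}
Suppose $S$ is a local function, $\lambda\mapsto(a_\eta)_{\eta<\lambda}$ is a $\Sigma(x)$ function from $\delta$ to $\HH$, and $S(q,a_\eta)$ is wellfounded for all $q\in\R$ and $\eta<\delta$. Then there is a total $w\in\Delta^1_5(x)$ with $\rk S(q,a_\eta)\le g_w(\eta)$ for all $q,\eta$.
\end{corollary}
\begin{proof}
Let $B(\eta,\beta)$ say that $\forall q\ \rk S(q,a_\eta)\le\beta$. This relation is $\Sigma(x)$. Apply Lemmas~\ref{lem:bounded} and~\ref{lem:martin}.
\end{proof}

\begin{lemma}\label{lem:class}
A set $X\subseteq\delta^{<\omega}$ is definable over some $M(x)$ iff it is $\bS$. In that case $\beta\mapsto X\cap\beta^{<\omega}$ is a $\bS$ function from $\delta$ to $\HH$.
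\end{lemma}
\begin{proof}
Let $(\varphi_i)$ be the scale whose tree is $T_3$. For $z$ in its domain, $\varphi_i$ induces a $\Delta^1_3(z)$ prewellordering on $\{y:\varphi_i(y)\le\varphi_i(z)\}$, uniformly. By boundedness for $\Pi^1_3$-norms \cite[4C]{Mos}, each $z_0$ in the domain extends to a sequence $(z_i)$ in the domain such that
\[
\forall y\ \bigl(\varphi_0(y)\le\varphi_0(z_0)\to\forall i\ \varphi_i(y)\le\varphi_i(z_i)\bigr).
\]
This is a $\Pi^1_3$ condition on $(z_i)$. From any such sequence, Theorem~\ref{thm:adm}(3) computes $\varphi_0(z_0)$ and the part of $T_3$ with first ordinal entry at most $\varphi_0(z_0)$. So $\beta\mapsto L_\beta[T_3,x]$ is a $\Sigma(x)$ function into $\HH$.

We show by induction on formulas $\psi$ that
\[
\beta\mapsto\{\vec a\in L_\beta[T_3,x]:M(x)\models\psi(\vec a)\}
\]
is a $\bS$ function into $\HH$. Only the existential quantifier needs an argument. Let $B(\eta,\beta)$ say that $\eta\le\beta$ and that every $\vec a\in L_\eta[T_3,x]$ with a witness in $M(x)$ has one in $L_\beta[T_3,x]$. The complement of $B$ is $\bS$ by induction. Replacement in $M(x)$ gives the remaining hypothesis of Lemma~\ref{lem:martin}. The resulting $\bS$ function $g_w$ bounds the search for witnesses, which completes the induction. The lemma now follows from Theorem~\ref{thm:steel}.
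\end{proof}

From now on, such a set $X$ is called a \emph{class}, and a \emph{club} is a closed unbounded subset of $\delta$ that is a class. Any countably many classes are uniformly definable over one $M(x)$, so we may handle them as in ZFC. In particular, a countable intersection of clubs is a club, and the closure points of a class function form a club.

If $X$ is a class and $j\in J$, then $j(X)$ is a class by Lemmas~\ref{lem:jQ} and~\ref{lem:class}. Bounded statements about classes pass to their $j$-images, by $\Delta_0$-elementarity applied to initial segments. For instance, $j$ takes clubs to clubs and functions to functions. We write $C'$ for the set of limit points of $C$.

\subsection{The partition property}

Suppose $\lambda<\delta$ is a successor ordinal and $C$ is a club. Let $[C]^\lambda$ be the set of $f:\lambda\to C$ for which there is a strictly increasing $f^-\in\HH$ with
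\[
f(i)=\sup\{f^-(\xi):\xi<\omega\cdot(1+i)\}\qquad(i<\lambda).
\]
Equivalently, $f\in\HH$ is normal, and $\HH$ contains a choice of cofinal $\omega$-sequences in the $f(i)$ for nonlimit $i$. We count $0$ as a nonlimit.

The next lemma is Kunen's weak partition property of $\delta$, proved by Martin's game (see \cite{K,Sol}). We include the proof because AD is not available.

\begin{lemma}\label{lem:partition}
\begin{enumerate}
\item For every $\bS$ set $A$ there is a club $C$ such that $[C]^\lambda$ is contained in $A$ or disjoint from $A$.
\item A $\bS$ function $\Phi$ from some $[C_0]^\lambda$ to an ordinal below $\delta$ is constant on some $[C]^\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Put $\lambda^-=\sup_{i<\lambda}\omega\cdot(1+i)$. Using a fixed injection of $\lambda^-\times u_\omega\times u_\omega$ into $u_\omega$ in $\HH$, read $K_v$ as a sequence $(K_{v,\xi})_{\xi<\lambda^-}$ of relations on $u_\omega$. Let I play $v$ and II play $v'$. If there is a least $\xi$ at which $K_{v,\xi}$ or $K_{v',\xi}$ is illfounded, II wins iff $K_{v,\xi}$ is illfounded. Otherwise II wins iff $A$ contains the function
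\[
i\mapsto\sup_{\xi<\omega\cdot(1+i)}\max(\rk K_{v,\xi},\rk K_{v',\xi}).
\]
The payoff for II is $\bS^1_4$. Let $\sigma$ be a winning strategy for one of the players.

If $\rk K_{q,\zeta}\le\eta$ for all $\zeta\le\xi$, then $K_{\sigma(q),\xi}$ is wellfounded. Apply Corollary~\ref{cor:dom} to the disjoint union of $K_{\sigma(q),\xi}$ over all such $\xi$. We get a total $w$ with $\rk K_{\sigma(q),\xi}\le g_w(\eta)$ in all these cases. Let $C$ be the club of closure points of $g_w$.

Given $f\in[C]^\lambda$, choose $q$ with $\rk K_{q,\xi}=f^-(\xi)$ for all $\xi$. For $\xi<\omega\cdot(1+i)$ we have $\rk K_{\sigma(q),\xi}\le g_w(f^-(\xi))<f(i)$. So the play of $q$ against $\sigma$ produces $f$. Thus $f\in A$ iff $\sigma$ belongs to II.

2. Read a member of $[C_0]^{\lambda+\lambda}$ as a pair $f_0,f_1$ with $f_0$ entirely below $f_1$. By part 1, there is a club $C\subseteq C_0$ on which the order relation between $\Phi(f_0)$ and $\Phi(f_1)$ is constant. There is a $\delta$-sequence in $[C]^\lambda$ with each term entirely below the later ones. Along it, the bounded function $\Phi$ can neither strictly decrease nor strictly increase. So the constant relation is equality. Any two members of $[C]^\lambda$ lie below a third.
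\end{proof}

\subsection{Functions that fall into every club}

A \emph{type} consists of an ordinal $\lambda=\lambda_0+2<\delta$, maps $j_1,\dots,j_k\in J$, and limit ordinals $\theta_l<j_l(\lambda)$ for $1\le l\le k$. For $f\in[\delta]^\lambda$, put
\[
\langle f\rangle=\bigl(j_1(f)(\theta_1),\dots,j_k(f)(\theta_k)\bigr).
\]
This tuple depends only on the values of $f$ at limit ordinals. The \emph{measure} $\mu$ of the type is the filter on $\delta^k$ generated by the sets $\{\langle f\rangle:f\in[C]^\lambda\}$. By Lemma~\ref{lem:partition}, it is a countably complete ultrafilter on classes, and a class function that is bounded a.e.\ is constant a.e.

\begin{lemma}\label{lem:generator}
Let $\mu$ be the measure of a type, $j\in J$, and $F:\delta^k\to\delta$ a class. Suppose that for every club $C$, $F(\vec\gamma)\in j(C)$ for a.e.\ $\vec\gamma$. Then there is $\theta<j(\lambda)$ such that
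\[
F_\theta=\{(\langle f\rangle,\,j(f)(\theta)):f\in[\delta]^\lambda\}
\]
is a partial function equal to $F$ a.e.
\end{lemma}
\begin{proof}
Let $\Phi(f)$ be the least $\theta<j(\lambda)$ with $F(\langle f\rangle)\le j(f)(\theta)$, or $j(\lambda)$ if there is none. By Lemma~\ref{lem:partition}(2), $\Phi$ has a constant value $\theta$ on some $[C]^\lambda$. The last value of $f$ can be raised arbitrarily high without changing $\langle f\rangle$. So $\theta<j(\lambda)$.

We claim that $\theta$ is a limit. Otherwise let $n$ be its finite part, and let $I$ be the set of nonlimit $i<\lambda$ with finite part at most $n$. Then $\theta\in j(I)$. Choose $f\in[C']^\lambda$ with $F(\langle f\rangle)\in j(C'')$. Let $\bar f$ agree with $f$ off $I$. For $i\in I$, let $\bar f(i)$ be the least element of $C'$ above all earlier values of $\bar f$. Such a value is not in $C''$, and it is the limit of a canonical $\omega$-sequence from $C$. Hence $\bar f\in[C]^\lambda$ and $\langle\bar f\rangle=\langle f\rangle$.

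Since $\Phi(\bar f)=\theta$, the ordinal $F(\langle f\rangle)$ lies above all values of $j(\bar f)$ before $\theta$, and is at most $j(\bar f)(\theta)$. It belongs to $j(C')$, so it equals $j(\bar f)(\theta)$. But $j(\bar f)(\theta)\notin j(C'')$. This contradiction proves the claim.

By continuity of $j(f)$, we now have $F(\langle f\rangle)=j(f)(\theta)$ for all $f\in[C]^\lambda$. It remains to see that $F_\theta$ is single-valued. Let $e$ enumerate $C$. If $f_0,f_1\in[\delta]^\lambda$ and $\langle f_0\rangle=\langle f_1\rangle$, then $e\circ f_0$ and $e\circ f_1$ lie in $[C]^\lambda$, and $\langle e\circ f_0\rangle=\langle e\circ f_1\rangle$. Therefore
\[
j(e)\bigl(j(f_0)(\theta)\bigr)=j(e)\bigl(j(f_1)(\theta)\bigr),
\]
and $j(e)$ is injective.
\end{proof}

\section{The level-4 Kechris-Martin theorem}

\subsection{Low reals}

Fix a real $x_0$ and a $\Pi^1_5(x_0)$ set $P\subseteq\R$. A real $x$ is \emph{low} if $x_0\le_T x$ and $P$ has no member in $\Delta^1_5(x)$. Suppose $x$ is low. The statement ``$x\oplus w$ is low'' is $\Sigma^1_5(x)$. Write it as $\exists y\,\mathrm{Low}_x(w,y)$, with $\mathrm{Low}_x\in\Pi^1_4(x)$. It holds for every $w\in\Delta^1_5(x)$.

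The next two games descend from the boundedness games of \cite{KM} and \cite[Section 7.1]{III}.

\begin{lemma}\label{lem:loword}
If $x$ is low and $\xi<\delta$, there is a low $x'\ge_T x$ such that $\{\xi\}$ is $\Sigma(x')$.
\end{lemma}
\begin{proof}
We use induction on $\xi$, for all low $x$ at once. Let $\lambda$ be the largest of $0,u_1,u_2,\dots,u_\omega$ that is at most $\xi$. Note that $\{\lambda\}$ is $\Sigma$. For a real $w$, let $Y_w$ be the tree of attempts to build a real $q$ and an infinite $\prec_{w(q)}$-descending sequence in $D_\lambda$.

It suffices to find $w$ such that $x\oplus w$ is low and $\xi<\rk Y_w<\infty$. Indeed, $\xi$ is then the rank of a node of $Y_w$. The node consists of finitely many integers and ordinals below $\lambda$, and we apply the induction hypothesis to these ordinals in turn.

Suppose there is no such $w$. Let I play $z$ and II play $(w,y)$. Player I wins iff $|z|_\lambda<\infty$ and
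\[
\mathrm{Low}_x(w,y)\ \to\ \rk Y_w=\infty\ \vee\ \rk Y_w<|z|_\lambda.
\]
This payoff is $\Sigma^1_4(x)$. Player I wins by playing any $z$ with $|z|_\lambda=\xi+1$, which exists by Lemma~\ref{lem:codes}. So I has a winning strategy $\sigma\in\Delta^1_5(x)$. All the $|\sigma(q)|_\lambda$ are less than $\infty$, and hence $|\sigma(q)|_\lambda\le\rk Y_\sigma<\infty$ for all $q$. Since $x\oplus\sigma$ is low, there is $y$ with $\mathrm{Low}_x(\sigma,y)$. The play $(\sigma,y)$ defeats $\sigma$.
\end{proof}

\begin{lemma}\label{lem:lowdom}
If $x$ is low and $N:\delta\to\delta$ is a class, there is a total $w$ such that $x\oplus w$ is low and $g_w\ge N$ on a club.
\end{lemma}
\begin{proof}
Suppose not. Call $q=(w,y)$ \emph{legal} if $w$ is total and $\mathrm{Low}_x(w,y)$. This is $\Pi^1_4(x)$. By Lemma~\ref{lem:codes}(1), there is a recursive $r$ such that $q$ is illegal iff $\exists y'\ r(x,q,y')\in W$. Let $V_q(\eta)$ be the tree of attempts to build $y'$ and a certificate for $r(x,q,y')$ with entries below $\eta$. By Lemma~\ref{lem:cert}, $q$ is legal iff $V_q(\eta)$ is wellfounded for every $\eta<\delta$.

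Say that $\eta$ is \emph{$q$-closed} if $\rk V_q(\xi)<\eta$ and $g_w(\xi)<\eta$ for all $\xi<\eta$. For legal $q$, the $q$-closed ordinals form a club.

Let I play $v$ and II play $q=(w,y)$. Player I wins iff there is $\eta<\delta$ such that $g_v(\eta)<\infty$ and either
\begin{enumerate}
\item[(a)] $V_q(\eta)$ is illfounded, or
\item[(b)] $\eta$ is $q$-closed and $g_w(\eta)<g_v(\eta)$.
\end{enumerate}
This payoff is $\Sigma^1_4(x)$. By Lemma~\ref{lem:martin} there is a total $v$ with $g_v\ge N$, and I wins by playing it. Indeed, an illegal $q$ gives (a). For a legal $q$, our assumption gives a $q$-closed $\eta$ with $g_w(\eta)<N(\eta)$, and so (b). Hence I has a winning strategy $\sigma\in\Delta^1_5(x)$.

Let $X_\eta$ be the set of $q=(w,y)$ such that $\eta$ is $q$-closed and $g_{\sigma(q)}(\xi)\le g_w(\xi)$ for every $q$-closed $\xi<\eta$. All ranks in this condition are required to be below $\eta$. So it is local in $q$ and $(x,\sigma,b_\eta)$. If $q\in X_\eta$, no ordinal below $\eta$ witnesses the win of $\sigma$ against $q$. Some ordinal $\ge\eta$ must do so, and hence $g_{\sigma(q)}(\eta)<\infty$. Apply Corollary~\ref{cor:dom} to the relation that is $U_{\sigma(q)}(\eta)$ for $q\in X_\eta$ and empty otherwise. We get a total $w\in\Delta^1_5(x)$ such that
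\[
g_{\sigma(q)}(\eta)\le g_w(\eta)\qquad\text{for all $\eta$ and all }q\in X_\eta.
\]
For this $w$, the real $x\oplus w$ is low. So some $q=(w,y)$ is legal. The win of $\sigma$ against $q$ must come from (b). If $\eta$ is the least witness, then $q\in X_\eta$ and $g_w(\eta)<g_{\sigma(q)}(\eta)$, a contradiction.
\end{proof}

\subsection{Low representatives}

\begin{theorem}\label{thm:low}
Suppose $\mu$ is the measure of a type, $F:\delta^k\to\delta$ is a class, and $x$ is low. Then there is a low $x'\ge_T x$ such that $F$ is $\mu$-a.e.\ equal to a partial $\Sigma(x')$ function.
\end{theorem}
\begin{proof}
The class functions are prewellordered modulo $\mu$. We use induction along this order, for all low $x$ at once. If $F$ is bounded a.e., then it is constant a.e., and Lemma~\ref{lem:loword} applies. Assume otherwise.

By Lemma~\ref{lem:stable} and countable completeness, fix $j\in J$ with $F(\vec\gamma)\in j(\Fix)$ a.e. For a club $C$, put
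\[
F_C(\vec\gamma)=\sup\bigl(j(C)\cap(F(\vec\gamma)+1)\bigr).
\]
Then $F_C\le F$, and $F_C(\vec\gamma)\in j(C)$ a.e. Choose $C_0$ so that $G=F_{C_0}$ is least modulo $\mu$. For every club $C$ we have $G=F_{C\cap C_0}$ a.e., and so
\begin{equation}\label{eq:G}
G(\vec\gamma)\in j(C)\quad\text{a.e.}
\end{equation}

Case 1: $G=F$ a.e.

By Lemma~\ref{lem:generator}, $F=F_\theta$ a.e.\ for some $\theta$. The graph of $F_\theta$ is $\Sigma$ in the ordinal parameters $\lambda,\theta_1,\dots,\theta_k,\theta$. Apply Lemma~\ref{lem:loword} to each of them.

Case 2: $G<F$ a.e.

Let $N(\eta)$ be the least element of $C_0$ above $\eta$. By the definition of $G$, we have $F(\vec\gamma)<j(N)(G(\vec\gamma))$ a.e. Lemma~\ref{lem:lowdom} gives a total $w$ and a club $C\subseteq\delta\setminus u_\omega$ such that $x\oplus w$ is low and $g_w\ge N$ on $C$.

Let $H(\eta,s)$ be the rank of $s$ in $U_w(\eta)$, or $0$ if $s$ is not a node. The restrictions of $H$ to ordinals below $\delta$ are given by a $\Sigma(w)$ function. So $j(H)$ is $\Sigma(w)$ by Lemma~\ref{lem:jQ}.

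Suppose $\eta\in C$, $\beta\in\Fix$ and $\eta<\beta<N(\eta)$. Then $\beta$ is the rank of a node of $U_w(\eta)$, and the entries of this node are below $\Lambda(\eta+1)\le\Lambda(\beta)=\beta$. Thus
\[
\forall\eta\in C\ \forall\beta\in\Fix\ \bigl(\eta<\beta<N(\eta)\to\exists s\in\beta^{<\omega}\ H(\eta,s)=\beta\bigr).
\]
Apply $j$ to this statement. By \eqref{eq:G} and the choice of $j$, the result applies to $\eta=G(\vec\gamma)$ and $\beta=F(\vec\gamma)$ for a.e.\ $\vec\gamma$. Choose the least witness $s$ for each such $\vec\gamma$, ordering first by length and then lexicographically. Its length is constant a.e. We obtain class functions $G_1,\dots,G_n$, each less than $F$ a.e., such that
\[
F(\vec\gamma)=j(H)\bigl(G(\vec\gamma),(G_1(\vec\gamma),\dots,G_n(\vec\gamma))\bigr)\quad\text{a.e.}
\]
Starting from $x\oplus w$, apply the induction hypothesis to $G,G_1,\dots,G_n$ in turn. Let $x'$ be the last low real obtained. Composing the resulting partial $\Sigma(x')$ functions with $j(H)$ gives the required function.
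\end{proof}

\subsection{Level-3 sharp codes}

Recall the coding of \cite[Section 6]{III}. A finite level-3 tree $R$ determines a wellorder $\operatorname{rep}(R)\in\HH$, which we identify with its order type $\lambda_0$. Each node $r$ of $R$ determines a level $\le2$ tree $Q_r$ and a map from $[\omega_1]^{Q_r\uparrow}$ to the limit points of $\operatorname{rep}(R)$. Let $\theta_r$ be the limit ordinal that this map represents modulo $\mu^{Q_r}$. For a normal $f:\lambda_0\to\delta$ in $\HH$, the tuple $[f]^R$ is $(j^{Q_r}(f)(\theta_r))_r$. The measure $\mu^R$ is generated by the sets
\[
[C]^{R\uparrow}=\{[f]^R:f\in\HH\text{ is a normal function }\lambda_0\to C\},
\]
where $C\in\bigcup_xL[T_3,x]$ is closed and unbounded in $\delta$.

Let $\mu$ be the measure of the type given by $\lambda=\lambda_0+2$, the $j^{Q_r}$ and the $\theta_r$. Then
\begin{equation}\label{eq:mu}
\mu\subseteq\mu^R.
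\end{equation}
Indeed, let $C$ be a club and let $f:\lambda_0\to C'$ be a normal function in $\HH$. Extend $f$ to a normal function $\lambda\to C'$. At each nonlimit $i$, replace $f(i)$ by the least element of $C'$ above all earlier values of $f$. The resulting $\bar f$ lies in $[C]^\lambda$, and $\langle\bar f\rangle=[f]^R$.

The codes refer to one fixed countable level-3 tree $R^\infty$. A \emph{level-3 sharp code} is a pair $w=\langle\ulcorner\tau\urcorner,a^{3\#}\rangle$, where $a\in\R$ and $\tau$ is a Skolem term for an ordinal, with constants for $a$ and for the nodes of some finite $R\subseteq R^\infty$. Its value $|w|$ is the image of
\[
[\vec\gamma\mapsto\tau^{M(a)}(a,\vec\gamma)]_{\mu^R}
\]
in the direct limit of the ultrapowers indexed by the finite subtrees of $R^\infty$. The set of values is the ordinal denoted $\uu$ in \cite{III}. A subset of it is $\Pi^1_5(x)$ if its set of codes is.

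We use two properties of the coding. First, by definition, functions that agree $\mu^R$-a.e.\ give the same value. Second, $a\mapsto a^{3\#}$ is a $\Delta^1_5$ function. This holds because $a^{3\#}$ is uniformly many-one equivalent to $M_2^\#(a)$ \cite{II}, and $a\mapsto M_2^\#(a)$ is $\Delta^1_5$ \cite{St2}. As $a$ can be read off $a^{3\#}$, the set of codes is $\Delta^1_5$ too.

\begin{theorem}\label{thm:KM}
Assume $\bD^1_4$-determinacy. Every nonempty $\Pi^1_5(x_0)$ set $A\subseteq\uu$ contains $|w|$ for some level-3 sharp code $w\in\Delta^1_5(x_0)$. Consequently, $\Pi^1_5$ is closed under existential and universal quantification over $\uu$.
\end{theorem}
\begin{proof}
Let $P$ be the set of codes of elements of $A$. Suppose $P$ has no $\Delta^1_5(x_0)$ member. Then $x_0$ is low.

Fix $\langle\ulcorner\tau\urcorner,a^{3\#}\rangle\in P$ and a finite $R\subseteq R^\infty$ containing the nodes mentioned in $\tau$. The function $F(\vec\gamma)=\tau^{M(a)}(a,\vec\gamma)$ is a class. By Theorem~\ref{thm:low} and \eqref{eq:mu}, there is a low $x$ such that $F$ is $\mu^R$-a.e.\ equal to a partial $\Sigma(x)$ function. By Theorem~\ref{thm:steel}, this function, extended by $0$, is $\vec\gamma\mapsto\bar\tau^{M(x)}(x,\vec\gamma)$ for a Skolem term $\bar\tau$.

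The code $\langle\ulcorner\bar\tau\urcorner,x^{3\#}\rangle$ has the same value as the original one, so it belongs to $P$. It is also $\Delta^1_5(x)$. This contradicts the lowness of $x$.

It follows that for a $\Pi^1_5$ relation $B$,
\[
\exists\alpha<\uu\ B(\alpha,x)\ \leftrightarrow\ \exists w\in\Delta^1_5(x)\ \bigl(w\text{ is a code}\wedge B(|w|,x)\bigr),
\]
and the right side is $\Pi^1_5$. Further ordinal arguments are absorbed into $x$ through their codes. Closure under the universal quantifier is immediate, since the set of codes is $\Delta^1_5$.
\end{proof}

\end{document}
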